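\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\om}{\Omega}
\newcommand{\pom}{\partial\Omega}
\newcommand{\ext}{\Omega_{\rm ext}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Chord-arc domains: an elementary proof]{An elementary proof of a characterization of chord-arc domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
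We give a short, self-contained proof of the theorem of Azzam, Hofmann, Martell, Nystr\"om and Toro that a uniform domain in $\ree$, $n\ge1$, with uniformly rectifiable boundary is a chord-arc domain. The exterior Corkscrew points are found by minimizing the single layer potential plus a quadratic polynomial. The proof uses only calculus and the mean value properties of harmonic functions and of the Newtonian kernel.
\end{abstract}

\maketitle

\section{Introduction and statement of main result}

A {\it chord-arc} domain is described by four scale invariant properties: Ahlfors-David regularity (ADR) of the boundary, interior Corkscrew points, interior Harnack Chains, and exterior Corkscrew points (see Section \ref{s2} for definitions). The last three make up the NTA condition of D. Jerison and C. Kenig \cite{JK}. The two interior ones define the {\it uniform}, or {\it 1-sided NTA}, domains. The exterior condition does not follow from the other three, as the complement of the 4-corners Cantor set shows.

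These classes arise in the study of harmonic measure. G. David and D. Jerison \cite{DJ}, and S. Semmes \cite{Se}, proved that harmonic measure has the $A_\infty$ property in chord-arc domains. In a uniform domain with ADR boundary, that property forces the boundary to be uniformly rectifiable, by work of S. Hofmann, J. M. Martell and I. Uriarte-Tuero \cite{HMU}. The three conditions are equivalent for such domains because of the following theorem of J. Azzam, S. Hofmann, J. M. Martell, K. Nystr\"om and T. Toro, of which we give a new proof.

\begin{theorem}[{\cite[Theorem 1.1]{AHMNT}}]\label{t1}
Let $n\geq 1$. Every uniform domain $\om\subset\ree$ with uniformly rectifiable boundary is a chord-arc domain.
\end{theorem}

As in \cite{AHMNT}, uniform rectifiability is defined by the Carleson measure estimate \eqref{UR} for the single layer potential $\s1$. If $M$ is the constant in that estimate, we obtain the exterior Corkscrew constant $c\,e^{-CM}$, where $c$ and $C$ depend only on $n$ and on the ADR and 1-sided NTA constants.

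There are two proofs in \cite{AHMNT}, and each rests on a substantial earlier theory. The geometric one is brief, but it starts from the theorem of G. David and S. Semmes \cite{DS2} that \eqref{UR} implies the bilateral weak geometric lemma. The analytic one tests the equation for $\s1$ against a cut-off function. It needs dyadic cubes, a Poincar\'e inequality on sawtooth regions \cite[Section 4]{HM}, and estimates for the volume of boundary strips and for $\nabla\s1$ in $L^q$ \cite[Section 5]{HM}. Later variants also rely on approximation by planes \cite{ABHM,Az,Mo}, or on integration by parts and a packing condition \cite{HMT}.

Our proof uses none of these tools. We touch the graph of $\s1$ from below with a wide paraboloid, chosen in terms of a given interior Corkscrew point $X$. The contact point $Y$ is automatically far from $\pom$, and $\nabla\s1(Y)$ differs from $\nabla\s1(X)$ by a definite amount. Either $Y$ is an exterior Corkscrew point, or $\nabla^2\s1$ is large somewhere on a Harnack Chain from $X$ to $Y$. The Carleson estimate prevents the latter from happening at too many scales. In this way we never have to estimate $\nabla\s1$ near the boundary.

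The idea of charging each scale without an exterior Corkscrew point to the Carleson measure comes from the analytic proof in \cite{AHMNT}, which is the closest earlier work, and goes back to \cite{HM,DS2}. Touching by paraboloids is a standard device for viscosity solutions \cite{CC}. The reason that $Y$ avoids the boundary is the one in E. Lieb's unpublished proof that the points of a minimizing Coulomb system are separated; see \cite[Theorem 4.5]{Ro}, and \cite[Theorem 5.2]{Ser} for a version by averaging. What we believe to be new is Lemma \ref{l1} and its use in this problem.

Section \ref{s2} contains the definitions, and Section \ref{s3} the proof. The appendix is not needed for Theorem \ref{t1}. It gives a separate short argument for readers who define uniform rectifiability by big pieces of Lipschitz images, so that they too can do without the equivalences in \cite{DS1,DS2}.

\section{Preliminaries}\label{s2}

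\subsection{Notation and conventions}

\begin{list}{$\bullet$}{\leftmargin=0.4cm \itemsep=0.15cm}
\item For a domain $\om\subset\ree$ we put $E:=\pom$, $\ext:=\ree\setminus\overline\om$ and $\delta(X):=\dist(X,E)$. The restriction of Hausdorff measure $H^n$ to $E$ is denoted by $\sigma$. Balls $B(X,r)$ are open.

\item The constants $c,C$, and those implicit in $\lesssim$, $\gtrsim$ and $\approx$, depend only on $n$ and on the ADR and 1-sided NTA constants. They do not depend on the constant $M$ in \eqref{UR}.

\item For $t>0$ we set $g(t):=t^{1-n}/(n-1)$ if $n\ge2$, and $g(t):=-\log t$ if $n=1$; also $g(0):=+\infty$. In every dimension $g$ is convex and $g'(t)=-t^{-n}$. Up to a constant factor, $\E(X):=g(|X|)$ is the fundamental solution of the Laplacian. {\it Newton's theorem} (see \cite[Section 9.7]{LL}) states that the mean of $\E(\cdot-y)$ over the sphere $\partial B(Y,t)$ equals $g(\max\{t,|Y-y|\})$.
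\end{list}

\subsection{Some definitions}

The definitions are those of \cite{AHMNT}.

\begin{definition}[\bf Ahlfors-David regular]
The set $E$ is {\it ADR} if, for some constant $C_0$,
\begin{equation}\label{ADR}
C_0^{-1}r^n\le\sigma(B(x,r))\le C_0\,r^n,\qquad x\in E,\quad 0<r<\diam E.
\end{equation}
\end{definition}

The upper bound extends to $\sigma(B(Z,r))\lesssim r^n$ for all $Z\in\ree$ and $r>0$. Indeed, a ball that meets $E$ lies in a ball of twice the radius centered on $E$, and a bounded $E$ is covered by $C$ balls of radius $\frac12\diam E$ centered on $E$. Summing over dyadic annuli, we get
\begin{equation}\label{tail}
\int_E|X-y|^{-n-\alpha}\,d\sigma(y)\le C_\alpha\,\delta(X)^{-\alpha},\qquad X\notin E,\quad\alpha>0.
\end{equation}
The single layer potential $\s1:=\E*\sigma$ diverges when $E$ is unbounded, but we only need the expressions
\begin{align*}
\nabla\s1(Y)-\nabla\s1(X)&:=\int_E\big(\nabla\E(Y-y)-\nabla\E(X-y)\big)\,d\sigma(y),\\
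\nabla^2\s1(Y)&:=\int_E\nabla^2\E(Y-y)\,d\sigma(y).
\end{align*}
By \eqref{tail}, both converge absolutely for $X,Y\notin E$. The first is unchanged when $E$, $X$ and $Y$ are translated or dilated together. The second is the derivative of the first in $Y$, and is harmonic off $E$.

\begin{definition}[\bf Uniform Rectifiability]
An ADR set $E$ is {\it uniformly rectifiable} if, for some constant $M$,
\begin{equation}\label{UR}
\iint_{B(x,r)}|\nabla^2\s1(Z)|^2\,\delta(Z)\,dZ\le M r^n,\qquad x\in E,\quad 0<r<\diam E.
\end{equation}
\end{definition}

\begin{definition}[\bf Corkscrew condition]
The {\it interior Corkscrew condition} asks that, for some $c>0$ and all $x\in E$ and $0<r<\diam E$, the set $B(x,r)\cap\om$ contain a ball of radius $cr$. The center of this ball is a {\it Corkscrew point} for $B(x,r)$. The {\it exterior} condition is the same, with $\ext$ in place of $\om$.
\end{definition}

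\begin{definition}[\bf Harnack Chain condition]
This condition asks that any $X,Y\in\om$ with $\delta(X),\delta(Y)\ge\rho$ and $|X-Y|<\Lambda\rho$ be joined by balls $B_1,\dots,B_N\subset\om$, with $N\le C(\Lambda)$, in the following sense: $X\in B_1$, $Y\in B_N$, consecutive balls meet, and $C^{-1}\diam B_k\le\dist(B_k,E)\le C\diam B_k$ for each $k$.
\end{definition}

\begin{remark}\label{path}
Under this condition, {\it if $X,Y\in\om$, $\delta(X)\approx\delta(Y)\approx s$ and $|X-Y|\lesssim s$, then $X$ and $Y$ are joined by a path in $\om$, of length $\lesssim s$, on which $\delta\approx s$.} Indeed, $\delta$ varies by a factor of at most $1+C$ on each $B_k$, and $N\lesssim1$. Thus $\delta\approx s$ on the whole chain, and $\diam B_k\lesssim s$. Take the polygonal path from $X$ to $Y$ through the centers of the balls.
\end{remark}

\begin{definition}[\bf Uniform and chord-arc domains]
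A domain is {\it uniform}, or {\it 1-sided NTA}, if it satisfies the interior Corkscrew and Harnack Chain conditions. It is {\it chord-arc} if it also has an ADR boundary and satisfies the exterior Corkscrew condition.
\end{definition}

\section{The proof of Theorem \ref{t1}}\label{s3}

We have to verify the exterior Corkscrew condition. The candidates for Corkscrew points are supplied by the following lemma, which involves neither rectifiability nor connectivity.

\begin{lemma}\label{l1}
Let $E$ be ADR, and let $0<\delta(X)<\diam E$. Then there is a point $Y\in\ree$ such that
\[
\delta(Y)\ge2\delta(X),\qquad |Y-X|\lesssim\delta(X),\qquad |\nabla\s1(Y)-\nabla\s1(X)|\gtrsim1.
\]
\end{lemma}

We first show how the theorem follows, and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{t1}]
Write $dm:=|\nabla^2\s1|^2\,\delta\,dZ$. For $x\in E$, $0<s<\diam E$ and $K>1$, set
\[
W(x,s):=\{Z\in B(x,Ks):\ \delta(Z)>s/K\}.
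\]
We claim that, for a sufficiently large constant $K\approx1$, one of the following always holds:
\begin{itemize}
\item[(a)] $B(x,Ks)\cap\ext$ contains a ball of radius $s/K$;
\item[(b)] $m(W(x,s))\gtrsim s^n$.
\end{itemize}
Let $X$ be an interior Corkscrew point for $B(x,s)$, so that $cs\le\delta(X)<s$, and let $Y$ be given by Lemma \ref{l1}. Then $\delta(Y)\approx s$ and $|Y-x|\lesssim s$. If $Y\notin\om$, then $B(Y,\delta(Y))\subset\ext$, which gives (a). If $Y\in\om$, we integrate $\nabla^2\s1$ along the path of Remark \ref{path}, and find a point $Z_0$ on it with $|\nabla^2\s1(Z_0)|\gtrsim1/s$. For $K$ large, $W(x,s)$ contains $B(Z_0,\delta(Z_0)/2)$. The mean value property on this ball and the Cauchy-Schwarz inequality give
\[
m(W(x,s))\gtrsim s^{n+2}\,|\nabla^2\s1(Z_0)|^2\gtrsim s^n,
\]
which is (b).

Now fix $B=B(x_0,r)$ with $x_0\in E$ and $0<r<\diam E$. Let $\rho$ be the supremum of the radii of the balls contained in $B\cap\ext$, with $\rho=0$ if there are none. We want a lower bound for $\rho/r$, so we may assume that $\rho<r/(2K^2)$. If $x\in E\cap B(x_0,r/2)$ and $K\rho<s<r/(2K)$, then $B(x,Ks)\subset B$ and $s/K>\rho$. Hence (a) fails and (b) holds. Moreover, $Z\in W(x,s)$ implies that $x\in B(Z,Ks)$ and $\delta(Z)/K<s<K\delta(Z)$. By \eqref{ADR}, Tonelli's theorem and \eqref{UR},
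\begin{align*}
r^n\int_{K\rho}^{r/(2K)}\frac{ds}{s}
&\lesssim\int_{K\rho}^{r/(2K)}\int_{B(x_0,r/2)}m(W(x,s))\,d\sigma(x)\,\frac{ds}{s^{n+1}}\\
&\le\iint_B\int_{\delta(Z)/K}^{K\delta(Z)}\sigma(B(Z,Ks))\,\frac{ds}{s^{n+1}}\,dm(Z)
\lesssim m(B)\le Mr^n.
\end{align*}
Therefore $\rho\ge e^{-CM}r/(2K^2)$, and the exterior Corkscrew condition holds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l1}]
After a translation and a dilation, $X=0$ and $\delta(0)=1<\diam E$. We subtract from the kernel its first order Taylor polynomial at $Z=0$, and set
\[
k(Z,y):=g(|Z-y|)-g(|y|)-\frac{Z\cdot y}{|y|^{n+1}},\qquad v(Z):=\int_Ek(Z,y)\,d\sigma(y).
\]
The point $Y$ will be a minimizer over $\ree$ of
\[
w(Z):=v(Z)+\eps|Z|^2,\qquad \eps:=4^{-n-3}\,C_0^{-1}.
\]

\noindent{\bf Step 1:} {\it A minimizer $Y$ exists, and $|Y|\lesssim1$.} By the convexity of $g$,
\[
k(Z,y)\ge-|y|^{-n}\Big(|Z-y|-|y|+\frac{Z\cdot y}{|y|}\Big).
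\]
The expression in parentheses is at most $2|Z|$. It is also at most $|Z|^2/(2|y|)$, as one sees by expanding the right side of $2|y||Z-y|\le|y|^2+|Z-y|^2$. So it is at most the geometric mean of these two bounds, and
\begin{equation}\label{lower}
k(Z,y)\ge-|Z|^{3/2}\,|y|^{-n-1/2}.
\end{equation}
By \eqref{lower}, \eqref{tail} and Fatou's lemma, $w$ is a well defined, lower semicontinuous function from $\ree$ to $(-\infty,+\infty]$, and
\[
w(Z)\ge\eps|Z|^2-C|Z|^{3/2}.
\]
Thus $w$ attains its minimum at some point $Y$. Since $w(Y)\le w(0)=0$, the minimum is finite and $|Y|\le(C/\eps)^2$.

\smallskip
\noindent{\bf Step 2:} {\it $\delta(Y)>2$.} Let $\langle\,\cdot\,\rangle$ denote the mean over $Z\in\partial B(Y,4)$. The function $k(\cdot,y)$ differs from $\E(\cdot-y)$ by an affine function, $g$ is decreasing, and $g(3)-g(4)\ge4^{-n}$. Hence Newton's theorem gives
\[
\langle k(\cdot,y)\rangle\le k(Y,y)-4^{-n}\,1_{B(Y,3)}(y),\qquad y\in E.
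\]
We integrate in $y$; by \eqref{lower}, we may exchange the order of integration. Since $Y$ is a minimizer and $\langle|Z|^2\rangle=|Y|^2+16$, we obtain
\[
w(Y)\le\langle w\rangle\le w(Y)-4^{-n}\sigma(B(Y,3))+16\,\eps.
\]
So $\sigma(B(Y,3))\le4^{n+2}\eps<C_0^{-1}$. By \eqref{ADR}, the ball $B(Y,3)$ contains no unit ball centered on $E$. This means that $\delta(Y)>2$.

\smallskip
\noindent{\bf Step 3:} {\it The gradients differ.} For $Z$ near $Y$ and $y\in E$, Taylor's formula shows that $k(Z,y)$ and $\nabla_Zk(Z,y)$ are $O(|y|^{-n-1})$. We may therefore differentiate $v$ under the integral sign, and $\nabla w(Y)=0$ becomes
\[
\nabla\s1(Y)-\nabla\s1(0)=\nabla v(Y)=-2\eps Y.
\]
Since $|Y|\ge\delta(Y)-\delta(0)>1$, this vector has length at least $2\eps$.
\end{proof}

\appendix

\section{Big pieces of Lipschitz images}

An ADR set $E$ has {\it big pieces of Lipschitz images} if there are $\theta,L>0$ with the following property. For all $x\in E$ and $0<r<\diam E$, some $L$-Lipschitz map $f$, from the closed ball $D_r\subset\mathbb{R}^n$ of radius $r$ into $\ree$, satisfies $\sigma(f(D_r)\cap B(x,r))\ge\theta r^n$. This is equivalent to \eqref{UR} by \cite{DS1,DS2}, but we do not use that fact. The argument below combines the crossing argument of \cite[Lemma 4.1]{AHMNT}, applied at a tangent plane as in \cite[Proposition 2.6]{ABHM}, with compactness. Compactness is also used to find exterior Corkscrew points in \cite{HMMTZ}.

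\begin{theorem}
Let $\om$ be a uniform domain whose boundary is ADR and has big pieces of Lipschitz images. Then $\om$ satisfies the exterior Corkscrew condition, with a constant depending only on $n$, $\theta$, $L$, and the ADR and 1-sided NTA constants.
\end{theorem}

\begin{proof}
We shall use the standard fact that every ball $B(Z,t)$ with $t<\diam E$ contains a point at which $\delta\ge ct$. To see it, pack $\gtrsim N^{n+1}$ disjoint balls of radius $2t/N$ into $B(Z,t)$. If $\delta<t/N$ at all their centers, then $\sigma(B(Z,t))\gtrsim Nt^n$, which is false for large $N$.

Suppose that the theorem fails. After rescaling, we have domains $\om_j$, all with the same constants, such that $0\in E_j:=\pom_j$, $\diam E_j>2$, and $B(0,2)\setminus\overline{\om_j}$ contains no ball of radius $1/j$. Put $\delta_j:=\dist(\cdot,E_j)$. Let $f_j$ be the map associated with $E_j$ and $B(0,1)$, and let $A_j:=f_j^{-1}\big(E_j\cap\overline{B(0,1)}\big)$. Along a subsequence, $f_j\to f$ uniformly and $A_j$ converges to a compact set $A$ in the Hausdorff metric. Then $f_j(A_j)\to f(A)$ in that metric too. A finite cover of $f(A)$ by open balls of radii $r_i$ also covers $f_j(A_j)$ for large $j$, so $\sum r_i^n\gtrsim\theta$. Hence $H^n(f(A))>0$.

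By Rademacher's theorem, the area formula and the Lebesgue density theorem, $A$ has a density point $a$ at which $f$ has a derivative of rank $n$. Let $z:=f(a)\in\overline{B(0,1)}$, and let $\nu$ be a unit normal to the hyperplane $P:=z+Df(a)\mathbb{R}^n$. Then $\dist(Z,f(A))=o(|Z-z|)$ as $Z\to z$ in $P$. Given $K>1$, we can thus choose $0<t<1/4$ so that, for all large $j$,
\begin{equation}\label{wall}
\delta_j<t/K\quad\text{on }P\cap B(z,Kt).
\end{equation}
Pick $X_j^\pm\in B(z\pm t\nu,t)$ with $\delta_j(X_j^\pm)\ge ct$, where $c<1$. By \eqref{wall} at $z$, we also have $\delta_j(X_j^\pm)\le3t$. The balls $B(X_j^\pm,ct)$ lie in $B(0,2)\setminus E_j$, so both points belong to $\om_j$ once $1/j<ct$. Remark \ref{path} joins them by a path of length $\lesssim t$ on which $\delta_j\gtrsim t$, with constants independent of $K$, $t$ and $j$. The two points lie on opposite sides of $P$, so this path meets $P$. For $K$ large, this contradicts \eqref{wall}.
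\end{proof}

\end{document}
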